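\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esvect}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{A quasi-polynomial bound for Ramsey numbers\\ of digraphs with local edge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The oriented Ramsey number $\vv r(G)$ of an acyclic digraph $G$ is the least order of a tournament that forces a copy of $G$. Brada\v{c}, Morawski, Sudakov and Wigderson proved that $\vv r(G)\le 3^{57\Delta w}n$ if $G$ has $n$ vertices, maximum degree $\Delta$ and graded bandwidth $w$. We make the dependence on $w$ quasi-polynomial, proving that $\vv r(G)\le (2w)^{O(\Delta\log 2w)}n$. We also show that a factor of $w^{\Omega(\Delta)}$ is necessary for large $w$.

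For fixed $\Delta$ we save a further factor of $\log\log w$ in the exponent. These results improve both the upper and the lower bound of Fox, He and Wigderson for arbitrary acyclic digraphs of bounded degree. We do not decide whether the dependence on $w$ is polynomial. We prove that this follows from the Erd\H{o}s--Hajnal conjecture, and that it implies that conjecture for every permutation graph.
\end{abstract}

\section{Introduction}
\subsection{Background}
Graphs of bounded degree have linear Ramsey numbers. This was conjectured by Burr and Erd\H{o}s \cite{BE} and proved by Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST}. The constant factor is now well understood: Dragani\'c and Sudakov \cite{DS} recently showed that an $n$-vertex graph of maximum degree $\Delta$ has Ramsey number at most $2^{O(\Delta)}n$, which is best possible.

Much less is known about the directed version of the problem. The \emph{oriented Ramsey number} $\vv r(G)$ of an acyclic digraph $G$ is the least $N$ for which $G$ is contained in all $N$-vertex tournaments. Buci\'c, Letzter and Sudakov \cite{BLS} asked whether bounded degree again forces linear growth. Fox, He and Wigderson \cite{FHW} showed that it does not. They proved that, for large $n$, the maximum of $\vv r(G)$ over acyclic digraphs with $n$ vertices and maximum degree $\Delta$ lies between
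\begin{equation}\label{eq:FHW}
n^{\Omega(\Delta^{2/3}/\log^{5/3}\Delta)}\qquad\text{and}\qquad n^{O_\Delta(\log n)}.
\end{equation}
Whether this maximum is polynomial in $n$ is the main problem left open by their work.

Linear bounds do hold under structural assumptions. If $G$ has \emph{height} $h$, meaning that its longest directed path has $h$ vertices, then $\vv r(G)\le(\Delta h)^{10\Delta\log h}n$ \cite{FHW}. If $G$ is contained in the $w$th power of a directed path on $n$ vertices, then $\vv r(G)\le 2^{O(w)}n$ \cite{Powers}.

\subsection{Digraphs with bounded graded bandwidth}
Brada\v{c}, Morawski, Sudakov and Wigderson \cite{BMSW} introduced a parameter that covers both of these situations.

\begin{definition}
A digraph has \emph{graded bandwidth} at most $w$ if its vertices can be split into \emph{layers} $V_1,V_2,\dots$ so that every edge leaving $V_i$ ends in one of $V_{i+1},\dots,V_{i+w}$.
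\end{definition}

Their main theorem states that $\vv r(G)\le 3^{57\Delta w}|V(G)|$ for every digraph $G$ of maximum degree $\Delta$ and graded bandwidth $w$. They also showed that the factor must be exponential in $\Delta$, already for $w=1$. Our main result is that it need not be exponential in $w$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $\Delta,w\ge1$, every digraph $G$ with maximum degree at most $\Delta$ and graded bandwidth at most $w$ satisfies
\[
\vv r(G)\le (2w)^{C\Delta\log (2w)}\,|V(G)|.
\]
\end{theorem}

Thus the exponent $\Delta w$ is replaced by $O(\Delta\log^2 2w)$. A digraph of height $h$ has graded bandwidth at most $h$, so Theorem~\ref{thm:main} also removes the factor $\Delta$ from the base of the bound $(\Delta h)^{10\Delta\log h}n$. Our second result shows that, for large $w$, the exponent of $w$ is correct up to the logarithmic factor.

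\begin{theorem}\label{thm:lower}
There are constants $c>0$ and $\Delta_0$ such that the following holds. If $\Delta\ge\Delta_0$, $w$ is sufficiently large in terms of $\Delta$, and $n\ge w$, then some $n$-vertex digraph $G$ with maximum degree at most $\Delta$ and graded bandwidth at most $w$ satisfies $\vv r(G)\ge w^{c\Delta}n$.
\end{theorem}

When $\Delta$ is fixed, we can narrow the gap a little further.

\begin{theorem}\label{thm:loglog}
For every $\Delta$ there is $C_\Delta$ such that, for all $w\ge4$, every digraph $G$ with maximum degree at most $\Delta$ and graded bandwidth at most $w$ satisfies
$\vv r(G)\le w^{C_\Delta\log w/\log\log w}\,|V(G)|$.
\end{theorem}

Every acyclic digraph on $n$ vertices has graded bandwidth at most $n$. Taking $w=n$ in Theorems~\ref{thm:lower} and~\ref{thm:loglog} therefore improves the two bounds in \eqref{eq:FHW} to
\[
n^{\Omega(\Delta)}\qquad\text{and}\qquad n^{O_\Delta(\log n/\log\log n)}.
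\]

\subsection{Polynomial bounds and the Erd\H{o}s--Hajnal conjecture}
One would like the dependence on $w$ to be polynomial. We do not prove this, but we can relate it in both directions to a well-known problem.

A graph $H$ has the \emph{Erd\H{o}s--Hajnal property} if there is $c>0$ such that every $r$-vertex graph with no induced copy of $H$ has a clique or independent set of size at least $r^c$. Erd\H{o}s and Hajnal \cite{EH} conjectured that all graphs have this property. The \emph{permutation graph} of a permutation $\sigma$ of $[k]$ has vertex set $[k]$, with $i<j$ adjacent when $j$ precedes $i$ in the list $\sigma(1),\dots,\sigma(k)$.

\begin{theorem}\label{thm:EH}
Each of the following statements implies the next.
\begin{enumerate}
\item[(A)] Every graph has the Erd\H{o}s--Hajnal property.
\item[(B)] For every $\Delta$ there is $C$ such that $\vv r(G)\le(2w)^C|V(G)|$ whenever $G$ has maximum degree at most $\Delta$ and graded bandwidth at most $w$.
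\item[(C)] For every $\Delta$ there is $C$ such that $\vv r(G)\le|V(G)|^C$ whenever $G$ is acyclic and has maximum degree at most $\Delta$.
\item[(D)] Every permutation graph has the Erd\H{o}s--Hajnal property.
\end{enumerate}
\end{theorem}

Statement (C) is the problem of Fox, He and Wigderson, which is repeated in \cite{BMSW}. To our knowledge (D) is open. Its special case of paths was settled only very recently, by Nguyen \cite{Nguyen} and by Huang, Zhou and Zhou \cite{HZZ}. The implication from (A) has a precedent in the work of Grzesik, Jaworska, Kielak, Novik and \'Slusarczyk \cite{GJKNS}. They showed that (A) implies a polynomial bound for the related problem in which an acyclic digraph of bounded out-degree only has to be mapped homomorphically into a tournament.

\medskip
Section~\ref{sec:reduction} outlines the proof of the upper bounds and reduces them to a local statement. Section~\ref{sec:hubs} proves this statement, and with it Theorems~\ref{thm:main} and~\ref{thm:loglog} and the first two implications of Theorem~\ref{thm:EH}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and the last implication, using two random constructions from Appendix~\ref{app}. Section~\ref{sec:remarks} contains concluding remarks.

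\paragraph{Notation:} Degrees refer to the underlying undirected graph. We identify a set of vertices of a tournament with the subtournament it induces. For a set or tuple $K$ of vertices, $N^+(K)$ and $N^-(K)$ are its common out- and in-neighborhood; both are the whole vertex set if $K$ is empty. We write $A\Rightarrow B$ if $B\subseteq N^+(A)$. We write $e(A,B)$ for the number of edges from $A$ to $B$, where $A$ and $B$ may overlap. A \emph{homomorphism} is a map that sends edges to edges and need not be injective. Logarithms are to base $2$.

\section{Reduction to a local problem}\label{sec:reduction}
\subsection{Proof outline}
The argument of \cite{BMSW} uses dependent random choice with $\Theta(\Delta)$ sampled vertices for each of $w$ consecutive layers. Each sampled vertex costs a constant factor, which leads to $2^{\Theta(\Delta w)}$.

We instead cut $G$ into \emph{slabs} of $2w$ layers. For a single slab there is a cheaper dichotomy, which goes back to \cite{EH,GRR} and was applied to tournaments in \cite{FHW}. Either some large set is dense in every direction, or there is a nearly transitive sequence of large sets. The difficulty is to link arbitrarily many slabs, of very different sizes, without the losses accumulating.

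To this end we show that both outcomes yield the same object, which we call a \emph{hub}. Roughly, a hub in a set $Z$ is a small random set $K\subseteq Z$ with many common in-neighbors and many common out-neighbors. If the preceding slab is placed typically in $N^-(K)$ and the following slab typically in $N^+(K)$, then the slab between them can be embedded in $Z$.

It remains to arrange hubs in a chain. We do not use the median order for this. The minimax theorem gives a random hub whose in-neighborhood contains almost any prescribed vertex with substantial probability. This is an analogue of the optimal strategy in the tournament game of Fisher and Ryan \cite{FR}. Working from the end of $G$ to its beginning, we sample a short list of candidates for each position in the chain. A second pass, in the opposite direction, picks one candidate from each list.

\subsection{Preliminaries}
Throughout Sections~\ref{sec:reduction} and~\ref{sec:hubs}, $\Delta$ and $w$ are fixed. A \emph{slab} is an acyclic digraph with maximum degree at most $\Delta$ and height at most $2w$. The following definition records that a greedy embedding always has many choices.

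\begin{definition}
Let $J$ be a digraph, and for each $v\in V(J)$ let $L_v$ be a set of vertices of a tournament. We say that $J$ is \emph{$b$-extendable} into the lists $(L_v)$ if there are an ordering of $V(J)$ and a family $\Phi$ with the following properties.
\begin{itemize}
\item Each $\phi\in\Phi$ is a homomorphism from the subdigraph induced by an initial segment, with $\phi(v)\in L_v$ for all $v$ in the segment.
\item The empty map belongs to $\Phi$.
\item Each $\phi\in\Phi$ that is not defined on all of $V(J)$ has at least $b$ extensions in $\Phi$ to the next vertex.
\end{itemize}
\end{definition}

We avoid sparse families of tuples by a standard device; see \cite{FS,DS}.

\begin{observation}\label{obs:safe}
Let $0<\kappa<1$, and let $\cB\subseteq P^\Delta$ satisfy $|\cB|<(\kappa|P|)^\Delta$. Call a sequence in $P^i$, where $0\le i\le\Delta$, \emph{safe} if it is a prefix of fewer than $(\kappa|P|)^{\Delta-i}$ members of $\cB$. Then the empty sequence is safe, and every safe sequence is a prefix of a tuple in $P^\Delta\setminus\cB$. Moreover, if a safe sequence has length less than $\Delta$, then fewer than $\kappa|P|$ elements of $P$ make it unsafe when appended.
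\end{observation}

All three claims follow directly from the definition. We can now state the local property that we need.

\begin{definition}\label{def:rich}
A \emph{$\Lambda$-hub} in a tournament $Z$ is a random pair $(K,\cL)$, where $K\subseteq Z$ and $\cL$ is a family of subsets of $Z$ closed under taking supersets, such that
\begin{enumerate}
\item[(a)] in every outcome, $|K|\le\Lambda$ and $|N^+(K)|,|N^-(K)|\ge|Z|/\Lambda$;
\item[(b)] in every outcome, every slab is $|Z|/\Lambda^{13}$-extendable into any lists taken from $\cL$;
\item[(c)] for every fixed $L\subseteq Z$, we have $\Pr[K\subseteq L\text{ and }L\notin\cL]\le\Lambda^{-12\Delta}$.
\end{enumerate}
We call $Z$ \emph{$\Lambda$-rich} if it has a $\Lambda$-hub and, in addition, every slab is $|Z|/\Lambda$-extendable into the lists $L_v=Z$.
\end{definition}

\begin{theorem}\label{thm:reduction}
Let $\Lambda\ge\max\{2^{10},2\Delta\}$ be an integer, and suppose that every tournament with at least $\Lambda$ vertices is $\Lambda$-rich. Then $\vv r(G)\le\Lambda^{17}|V(G)|$ for every digraph $G$ with maximum degree at most $\Delta$ and graded bandwidth at most $w$.
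\end{theorem}

We assume the hypothesis of this theorem for the rest of the section.

\subsection{Finding the embedding structure in the host tournament}
Let $T$ be a tournament. For every $Z\subseteq V(T)$ with $|Z|\ge\Lambda$, fix a $\Lambda$-hub $(K_Z,\cL_Z)$ in $Z$. From now on neighborhoods are taken in $T$. For $x\in V(T)$ put
\[
a_Z(x)=\Pr[x\in N^-(K_Z)],
\]
and say that $Z$ \emph{absorbs} $x$ if $a_Z(x)\ge1/(8\Lambda)$.

\begin{lemma}\label{lem:lottery}
Let $s\ge\Lambda^4$ be an integer and let $U\subseteq V(T)$ have size at least $s$. There are a set $E\subseteq U$ with $|E|<s$ and a probability distribution $\pi$ on sets $Z\subseteq U$ with $s/2\le|Z|\le2s$ such that each $x\in U\setminus E$ is absorbed by $Z\sim\pi$ with probability at least $1/(8\Lambda)$.
\end{lemma}

\begin{proof}
Let $q$ be a probability measure on $U$ with $q(x)\le1/s$ for all $x$. We first find $Z\subseteq U$ with $s/2\le|Z|\le 2s$ and
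\begin{equation}\label{eq:dual}
\sum_x q(x)a_Z(x)\ge\frac1{4\Lambda}.
\end{equation}
Put each $x\in U$ into $Z$ independently with probability $sq(x)$. By Chebyshev's inequality, $|Z|$ is in the required range with probability at least $1-4/s$.

Call $K\subseteq U$ \emph{misleading} if $|K|\le\Lambda$ and $q(N^-(K))<1/(4\Lambda)$, but $K\subseteq Z$ and $|N^-(K)\cap Z|\ge s/(2\Lambda)$. The last two events are independent, since $K$ and $N^-(K)$ are disjoint. When $q(N^-(K))<1/(4\Lambda)$, Chernoff's inequality bounds the probability of the last event by $e^{-s/(12\Lambda)}$. So the expected number of misleading sets is at most
\[
\sum_{j\le\Lambda}\frac{s^j}{j!}\,e^{-s/(12\Lambda)}\le3s^\Lambda e^{-s/(12\Lambda)}<\frac12,
\]
where we used $s\ge\Lambda^4$. Fix $Z$ of the required size with no misleading set. By property (a), every outcome of $K_Z$ has $q(N^-(K_Z))\ge1/(4\Lambda)$. Taking expectations gives \eqref{eq:dual}.

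The measures $q$ form a nonempty polytope, and the left side of \eqref{eq:dual} is linear in $q$. By the minimax theorem, there is a distribution $\pi$ such that $\sum_xq(x)\,\EE_{Z\sim\pi}\,a_Z(x)\ge1/(4\Lambda)$ for all these $q$ at once. Let $E$ be the set of $x\in U$ with $\EE_{Z\sim\pi}\,a_Z(x)<1/(4\Lambda)$. Then $|E|<s$, as otherwise the uniform measure on $E$ would violate this inequality. For $x\in U\setminus E$ the conclusion follows from $a_Z(x)\le1$.
\end{proof}

The next lemma builds the chain. No relation between the sizes $s_i$ is assumed.

\begin{lemma}\label{lem:chain}
Let $s_1,\dots,s_m\ge\Lambda^4$ be integers, and suppose that $|V(T)|\ge3\Lambda^2\sum_is_i$. Then there are sets $Z_1,\dots,Z_m\subseteq V(T)$, outcomes $(K_i,\cL_i)$ of their hubs, and sets $P_i\subseteq Z_i$ for $i<m$, such that
\begin{enumerate}
\item $|Z_i|\ge s_i/2$ and $|P_i|\ge|Z_i|/\Lambda^5$;
\item $Z_i\cap Z_j=\emptyset$ whenever $|i-j|\ge2$;
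\item for each $i<m$, all but fewer than $(|P_i|/\Lambda^2)^\Delta$ tuples $x\in P_i^\Delta$ satisfy
\begin{equation}\label{eq:good}
N^-(x)\cap Z_i\in\cL_i\qquad\text{and}\qquad N^+(x)\cap Z_{i+1}\in\cL_{i+1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{First pass.} For $i=m,m-1,\dots,1$ we define a set $U_i$, let $E_i$ and $\pi_i$ be given by Lemma~\ref{lem:lottery} for $U_i$ and $s_i$, and choose a family $\cZ_i$ of at most $\Lambda^2$ sets from the support of $\pi_i$. We put $U_m=V(T)$, $\cZ_{m+1}=\emptyset$ and
\[
U_{i-1}=U_i\setminus\Big(E_i\cup\bigcup\cZ_{i+1}\Big).
\]
At most $(2\Lambda^2+1)\sum_{j>i}s_j$ vertices are missing from $U_i$, so $|U_i|\ge s_i$ as required. The set $U_{i-1}$ does not depend on $\cZ_i$. Hence $\pi_{i-1}$ is already known when we choose $\cZ_i$.

Call a set $Z$ in the support of $\pi_i$ \emph{covered} if $i=m$, or if all but at most $|Z|/(2\Lambda)$ of its vertices are absorbed by members of $\cZ_{i+1}$. We maintain the condition that $Z\sim\pi_i$ is covered with probability at least $1-1/(16\Lambda)$. This is trivial for $i=m$.

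Given the condition for $i$, let $\cZ_i$ consist of $\Lambda^2$ independent samples from $\pi_i$ conditioned on being covered. If $i>1$, then each sample absorbs a given vertex of $U_{i-1}$ with probability at least $1/(16\Lambda)$. So this vertex is absorbed by no sample with probability at most $e^{-\Lambda/16}$. By Markov's inequality, the expected $\pi_{i-1}$-measure of the uncovered sets is at most $2\Lambda e^{-\Lambda/16}\le1/(16\Lambda)$. We fix a choice of $\cZ_i$ for which the condition holds for $i-1$.

All members of all the families $\cZ_i$ are now covered, and members of $\cZ_i$ and $\cZ_j$ are disjoint if $|i-j|\ge2$.

\emph{Second pass.} We choose $Z_i\in\cZ_i$ and $(K_i,\cL_i)$ for $i=1,\dots,m$ in turn. We require that
\begin{enumerate}
\item[(i)] at most $\Lambda^{4-12\Delta}|Z_i|^\Delta$ tuples $x\in Z_i^\Delta$ have $K_i\Rightarrow x$ and $N^-(x)\cap Z_i\notin\cL_i$;
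\item[(ii)] if $i>1$, at most $\Lambda^{4-12\Delta}|Z_{i-1}|^\Delta$ tuples $x\in Z_{i-1}^\Delta$ have $x\Rightarrow K_i$ and $N^+(x)\cap Z_i\notin\cL_i$.
\end{enumerate}
Fix $Z_i$ and take a random outcome of its hub. By property (c), applied to $L=N^-(x)\cap Z_i$ or $L=N^+(x)\cap Z_i$, a given tuple is counted with probability at most $\Lambda^{-12\Delta}$. So each of (i) and (ii) fails with probability at most $\Lambda^{-4}$. In particular, we may start with any $Z_1\in\cZ_1$.

Suppose that $Z_i$ and $K_i$ have been chosen, where $i<m$. The set $B=Z_i\cap N^+(K_i)$ has size at least $|Z_i|/\Lambda$. Since $Z_i$ is covered, some $Z_{i+1}\in\cZ_{i+1}$ absorbs at least $|B|/(2\Lambda^2)$ vertices of $B$. Take a random outcome $(K_{i+1},\cL_{i+1})$ of its hub, and put $P_i=B\cap N^-(K_{i+1})$. Then $\EE|P_i|\ge|B|/(16\Lambda^3)$. Therefore
\[
|P_i|\ge\frac{|B|}{32\Lambda^3}\ge\frac{|Z_i|}{\Lambda^5}
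\]
with probability at least $1/(32\Lambda^3)>2\Lambda^{-4}$. We fix an outcome for which this holds together with (i) and (ii).

Finally, $K_i\Rightarrow P_i\Rightarrow K_{i+1}$. So the number of tuples in $P_i^\Delta$ that violate \eqref{eq:good} is at most
$2\Lambda^{4-12\Delta}|Z_i|^\Delta\le2\Lambda^{-3\Delta}|P_i|^\Delta<(|P_i|/\Lambda^2)^\Delta$.
\end{proof}

\subsection{Embedding into the structure}
\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $n=|V(G)|$. Discard any empty layers, and group the remaining ones into consecutive slabs $J_1,J_1',J_2,J_2',\dots,J_{m-1},J'_{m-1}$ of $2w$ layers each. The last two may be incomplete, and $J'_{m-1}$ may be empty. Slabs with other indices are taken to be empty. Every edge lies inside a slab or joins consecutive slabs. Since $J_i$ has at most $2w$ layers, and exactly $2w$ if $J_i'$ is nonempty, no vertex of $J_i$ has neighbors in both $J'_{i-1}$ and $J'_i$.

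For $i\in[m]$ put
\[
n_i=\sum_{|j-i|\le1}\big(|V(J_j)|+|V(J'_j)|\big)\ge1\qquad\text{and}\qquad s_i=\Lambda^{14}n_i.
\]
Then $3\Lambda^2\sum_is_i\le\Lambda^{17}n$, so Lemma~\ref{lem:chain} applies to every tournament $T$ on $\Lambda^{17}n$ vertices. We embed $J'_i$ into $P_i$ and $J_i$ into $Z_i$. At most $n_i$ vertices of $G$ are ever placed in $Z_i$. To keep the map injective, it therefore suffices to have $n_i$ choices whenever we place a vertex in $Z_i$.

We first embed the slabs $J_i'$. As $|P_i|\ge\Lambda$, the slab $J'_i$ is $|P_i|/\Lambda$-extendable into $P_i$. Apply Observation~\ref{obs:safe} with $\kappa=\Lambda^{-2}$ to the tuples in $P_i^\Delta$ that violate \eqref{eq:good}. For each vertex $v$ of $J_i$ or $J_{i+1}$, we keep the sequence of images of its already embedded neighbors in $J'_i$ safe. This excludes at most $\Delta|P_i|/\Lambda^2\le|P_i|/(2\Lambda)$ choices in each step. At least $|P_i|/(2\Lambda)\ge s_i/(4\Lambda^6)\ge n_i$ choices remain.

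For $v\in V(J_i)$, let $L_v$ be the set of vertices of $Z_i$ that are correctly joined to the images of all neighbors of $v$ outside $J_i$. These images form a safe sequence in $P_{i-1}$ or in $P_i$; if there are none, we use the empty sequence in $P_i$. This sequence is a prefix of a tuple satisfying \eqref{eq:good}. Since $\cL_i$ is closed under supersets, $L_v\in\cL_i$. By property (b), we can embed $J_i$ into these lists with at least $|Z_i|/\Lambda^{13}\ge n_i$ choices in each step. This completes a copy of $G$.
\end{proof}

\section{Upper bounds}\label{sec:hubs}
We now show that all large tournaments are rich. In this section we write
\[
t=2\Delta,\qquad M=2w+2,\qquad \delta_0=\frac1{2M^3}.
\]

\subsection{Hubs from templates}
For a loopless digraph $F$ on $[f]$, let $F^+$ be obtained by adding vertices $0$ and $f+1$, and edges $0\to j\to f+1$ for all $j\in[f]$.

\begin{definition}
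A \emph{$Q$-template} in a tournament $Z$ consists of a loopless digraph $F$ on $[f]$, where $f\le Q$, and sets $X_0,\dots,X_{f+1}\subseteq Z$ of size at least $|Z|/Q$, such that
\begin{itemize}
\item every slab has a homomorphism to $F$;
\item with probability at least $Q^{-\Delta}$, independent uniformly random tuples $K_j\in X_j^t$ satisfy $K_i\Rightarrow K_j$ for all edges $ij$ of $F^+$.
\end{itemize}
\end{definition}

The proof of the next lemma is a form of dependent random choice. Like the argument of Dragani\'c and Sudakov \cite{DS}, it fixes one copy of a small structure, whose vertices certify that all later candidate sets are large.

\begin{lemma}\label{lem:template}
If $Q\ge4\Delta$ and $Z$ has a $Q$-template, then $Z$ is $Q^8$-rich.
\end{lemma}

\begin{proof}
Put $\tau=Q^{-\Delta}$. Choose $K_j\in X_j^t$ for $j\in[f]$ independently and uniformly, and let $K$ be the set of all their entries. Let $a$ and $b$ be the proportions of $X_0$ in $N^-(K)$ and of $X_{f+1}$ in $N^+(K)$. Let $\mathcal E$ be the event that $K_i\Rightarrow K_j$ for all edges $ij$ of $F$. Then $\EE[\mathbf 1_{\mathcal E}\,a^tb^t]\ge\tau$. So with probability at least $\tau/2$, the event $\mathcal E$ holds and $a,b\ge(\tau/2)^{1/t}\ge1/Q$. We condition on this. Then $|K|\le Q^2$ and $|N^\pm(K)|\ge|Z|/Q^2$, which gives property (a).

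For $j\in[f]$, let $Y_j$ be the set of $y\in X_j$ such that $K_i\Rightarrow y$ for every edge $ij$ of $F$ and $y\Rightarrow K_i$ for every edge $ji$ of $F$. This set contains $K_j$, but it is determined by the other tuples.

Let $0<\theta<1$ and $\kappa=\theta/(2\Delta Q)$. For $L\subseteq Z$, call $x\in Z^\Delta$ \emph{$(j,L)$-bad} if for some prefix $x'$ of $x$, possibly empty, the set $Y_j\cap L\cap N^+(x')$ contains $K_j$ and has size less than $\theta|X_j|$. For fixed $x$, $j$ and $L$, this has probability at most $(\Delta+1)\theta^t$ before the conditioning. Hence it has probability at most $2(\Delta+1)\theta^t/\tau$ after it.

Let $\cL_0$ consist of the sets $L\supseteq K$ that have fewer than $(\kappa|Z|)^\Delta$ $(j,L)$-bad tuples for every $j$. Let $\cL$ be the closure of $\cL_0$ under supersets. By Markov's inequality, every fixed $L$ satisfies
\begin{equation}\label{eq:theta}
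\Pr[K\subseteq L\text{ and }L\notin\cL]\le\frac{2f(\Delta+1)\theta^{2\Delta}}{\tau\kappa^\Delta}\le(Q^5\theta)^\Delta.
\end{equation}

We claim that every slab $J$ is $\theta|Z|/Q^2$-extendable into any lists $L_v\in\cL$. We may assume that $L_v\in\cL_0$. Fix a homomorphism $c:J\to F$, and process $J$ in an order in which all edges point forward. We map each vertex $v$ into $Y_{c(v)}\cap L_v$. For each unprocessed $v$, we keep the sequence of images of its processed in-neighbors safe with respect to the $(c(v),L_v)$-bad tuples.

Suppose that it is the turn of $v$, and let $x'$ be its sequence. Each in-neighbor $u$ of $v$ was mapped into $Y_{c(u)}$, so $x'\Rightarrow K_{c(v)}$. Thus the candidate set $Y_{c(v)}\cap L_v\cap N^+(x')$ contains $K_{c(v)}$. Since $x'$ is a prefix of a tuple that is not bad, this set has size at least $\theta|X_{c(v)}|\ge\theta|Z|/Q$. Keeping the sequences of the out-neighbors of $v$ safe excludes at most $\Delta\kappa|Z|=\theta|Z|/(2Q)$ candidates. This proves the claim.

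With $\Lambda=Q^8$ and $\theta=Q^{-101}$, the claim and \eqref{eq:theta} give properties (b) and (c). With $\theta=Q^{-6}$, inequality \eqref{eq:theta} shows that $Z\in\cL$ for some outcome. So every slab is $|Z|/Q^8$-extendable into $Z$.
\end{proof}

Call a sequence of nonempty sets \emph{nearly transitive} if, whenever $X$ precedes $X'$, every vertex of $X$ has at least $(1-\delta_0)|X'|$ out-neighbors in $X'$. A counting version of the Erd\H{o}s--Stone argument \cite{ES} turns such a sequence into a template. The important point is that the required value of $Q$ is only polynomial in $M$.

\begin{lemma}\label{lem:transitive}
Let $Q\ge M^{44\Delta}$. If $Z$ contains a nearly transitive sequence $X_0,\dots,X_{M-1}$ of sets of size at least $|Z|/Q$, then $Z$ is $Q^8$-rich.
\end{lemma}

\begin{proof}
Every slab has a homomorphism to the transitive tournament on $[2w]$. Let $\tau$ be the probability that independent uniform tuples $K_j\in X_j^t$ satisfy $K_i\Rightarrow K_j$ for all $i<j$. By Lemma~\ref{lem:template}, it suffices to prove that $\tau\ge M^{-44\Delta^2}$.

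Sample $2t$ independent uniform vertices from each of $X_0,\dots,X_{M-1}$, in this order. This gives a sequence with $2tM$ positions. Put $r=\lfloor t/M\rfloor$, and condition on the samples from $X_0,\dots,X_{j-1}$. On average, a vertex $y\in X_j$ fails to be an out-neighbor of at most $2tM\delta_0=t/M^2$ of these samples. So at least $(1-1/M)|X_j|$ vertices $y$ fail at no more than $r$ positions. By the pigeonhole principle, there is a set $D_j$ of $r$ positions such that a proportion at least
\[
p=\Big(1-\frac1M\Big)\binom{2tM}{r}^{-1}
\]
of $X_j$ fails only at positions in $D_j$.

It follows that, with probability at least $p^{2tM}$, one can delete $t\ge Mr$ positions so that every remaining sample sends edges to all remaining samples from later sets. For a fixed choice of $t$ deleted positions this has probability at most $\tau$, because at least $t$ samples remain in each set. Hence $\tau\ge p^{2tM}/\binom{2tM}{t}$. Since $M\ge4$, we have
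\[
\binom{2tM}{r}\le(2eM^2)^{t/M}\le M^{4t/M},\qquad\binom{2tM}t\le M^{3t},\qquad\Big(1-\frac1M\Big)^{2tM}\ge M^{-2t}.
\]
Therefore $\tau\ge M^{-8t^2-5t}\ge M^{-11t^2}=M^{-44\Delta^2}$.
\end{proof}

\subsection{Hubs from dense sets}
We set
\[
\delta=\frac{\delta_0}{8M},\qquad\theta=2^{-102\Delta},\qquad\eps=\frac{\theta\delta^\Delta}{2\Delta},\qquad\ell=\lceil\log M\rceil,\qquad\lambda=(\eps/2)^\ell.
\]
Call a set $X$ \emph{dense} if $e(A,B)\ge\delta|A||B|$ for all $A,B\subseteq X$ of size at least $\eps|X|$. The following dichotomy is essentially that of \cite{GRR,FHW}.

\begin{lemma}\label{lem:dichotomy}
Every tournament $Z$ with $|Z|\ge1/(\lambda\delta)$ contains either a dense set of size at least $\lambda|Z|$, or a nearly transitive sequence of $M$ sets of size at least $\lambda|Z|$.
\end{lemma}

\begin{proof}
Suppose that there is no such dense set. We show by induction on $i\le\ell$ that every $X\subseteq Z$ with $|X|\ge(\eps/2)^{\ell-i}|Z|$ contains a nearly transitive sequence of $2^i$ sets of size at least $(\eps/2)^i|X|$. The case $i=0$ is trivial, and the case $i=\ell$ proves the lemma.

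Let $i\ge1$. As $X$ is not dense, there are $A,B\subseteq X$ of size at least $\eps|X|\ge1/\delta$ with $e(B,A)<\delta|A||B|$. At most $\delta|A||B|+|A\cap B|\le2\delta|A||B|$ pairs in $A\times B$ are not edges from $A$ to $B$. So at least half of the vertices of $B$ have at least $(1-4\delta)|A|$ in-neighbors in $A$. Apply the induction hypothesis to the set of these vertices.

For each of the $2^{i-1}\le M$ resulting sets $X'$, at most $4\delta|A|/\delta_0=|A|/(2M)$ vertices of $A$ have fewer than $(1-\delta_0)|X'|$ out-neighbors in $X'$. Delete all such vertices from $A$. At least half of $A$ remains, and we apply the induction hypothesis to it. Placing the new sets before the old ones gives the required sequence.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $Q=2^k\ge1/\lambda$, where $k$ is an integer. If $Z$ contains a dense set $X$ with $|X|\ge\max\{3,\lambda|Z|\}$, then $Z$ is $Q^8$-rich.
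\end{lemma}

\begin{proof}
Let $\cL=\{L\subseteq Z:|L\cap X|\ge\theta|X|\}$. Given a slab and lists $L_v\in\cL$, process the vertices in an order in which all edges point forward. Let $C_v$ be the set of vertices of $L_v\cap X$ that receive edges from the images of all processed in-neighbors of $v$. We maintain $|C_v|\ge\theta\delta^i|X|$ for each unprocessed $v$ with $i$ processed in-neighbors. In particular, $|C_v|\ge2\Delta\eps|X|$.

Since $X$ is dense, fewer than $\eps|X|$ of its vertices have fewer than $\delta|C_v|$ out-neighbors in $C_v$. The current vertex has at most $\Delta$ out-neighbors, so at least $\eps|X|\ge|Z|/Q^2$ choices for its image maintain the invariant. This proves property (b). As $Z\in\cL$, it also proves the additional condition in the definition of richness.

Let $K$ consist of $k$ independent uniform vertices of $X$, and let $a$ and $b$ be the proportions of $X$ in $N^-(K)$ and $N^+(K)$. Any three vertices of a tournament contain a directed path with two edges. So uniformly random $x,y,z\in X$ satisfy $x\to y\to z$ with probability at least $\binom{|X|}3/|X|^3\ge1/27$. By Jensen's inequality,
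\[
\EE[ab]=\EE_{x,z}\Big(\Pr_y[x\to y\to z]\Big)^k\ge27^{-k}.
\]
Hence the event $ab\ge27^{-k}/2$ has probability at least $27^{-k}/2\ge Q^{-6}$, and we condition on it. Then $|N^\pm(K)|\ge|Z|/Q^7$, which gives (a). For $L\notin\cL$ we have $\Pr[K\subseteq L]\le Q^6\theta^k\le Q^{-96\Delta}$, which gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $Q$ be the smallest power of $2$ that is at least $\max\{1/\lambda,M^{44\Delta}\}$, and let $\Lambda=Q^8$. Note that $\Lambda\ge1/(\lambda\delta)$ and $\lambda\Lambda\ge3$. By Lemmas~\ref{lem:transitive}, \ref{lem:dichotomy} and~\ref{lem:dense}, every tournament with at least $\Lambda$ vertices is $\Lambda$-rich. Theorem~\ref{thm:reduction} gives $\vv r(G)\le Q^{136}|V(G)|$. Since $\log(1/\eps)=O(\Delta\log M)$, we have $\log Q=O(\Delta\log^2M)=O(\Delta\log^2(2w))$, as required.\qed

\subsection{Upper bounds for fixed maximum degree}
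For a graph $H$ and $0<x<1/2$, call $\rho\in(0,1/2]$ \emph{admissible for $(H,x)$} if the following holds. Every $N$-vertex graph $\Gamma$ with fewer than $(\rho N)^{|V(H)|}$ labeled induced copies of $H$ has a set $S$ of at least $\rho N$ vertices on which $\Gamma$ or its complement has at most $x\binom{|S|}2$ edges. We use two known results.

\begin{theorem}\label{thm:cited}
For every graph $H$ there is $c>0$ such that the following hold for all $0<x<1/2$.
\begin{enumerate}
\item \emph{(Buci\'c, Nguyen, Scott and Seymour \cite{BNSS})} The number $2^{-c\log^2(1/x)/\log\log(1/x)}$ is admissible for $(H,x)$.
\item \emph{(Buci\'c, Fox and Pham \cite{BFP})} If $H$ has the Erd\H{o}s--Hajnal property, then $x^c$ is admissible for $(H,x)$.
\end{enumerate}
\end{theorem}

The \emph{backward graph} of a tournament with ordered vertices consists of the pairs directed from the later vertex to the earlier one. We pass between graphs and tournaments in the manner of Alon, Pach and Solymosi \cite{APS}.

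\begin{lemma}\label{lem:transfer}
For every $\Delta$ there are a graph $H$ and a constant $C_\Delta$, both independent of $w$, such that the following holds. If $\rho$ is admissible for $(H,1/(32M^5))$, then $\vv r(G)\le(M/\rho)^{C_\Delta}|V(G)|$ for every $G$ with maximum degree at most $\Delta$ and graded bandwidth at most $w$.
\end{lemma}

\begin{proof}
Let $F$ be a tournament on $[f]$ in which every $\Delta$ or fewer vertices have a common out-neighbor. A large random tournament has this property \cite{Erdos}. Every slab has a homomorphism to $F$, found greedily.

Complete $F^+$ to a tournament and order its vertices. R\"odl and Winkler \cite{RW} proved that for every ordered graph there is a graph $H$ all of whose orderings contain it as an induced ordered subgraph. Choose such an $H$ for the backward graph of this tournament, and put $h=|V(H)|$.

Let $Q=\lceil M/\rho\rceil^{C}$, where $C$ is an integer that is large in terms of $\Delta$. By Theorem~\ref{thm:reduction}, it suffices to show that every tournament $Z$ with $|Z|\ge Q^8$ is $Q^8$-rich. Order $Z$ arbitrarily and let $\Gamma$ be its backward graph.

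Suppose first that $\Gamma$ has at least $(\rho|Z|)^h$ labeled induced copies of $H$. Each of them contains a copy of $F^+$ in $Z$. So a uniformly random map $V(F^+)\to Z$ is a homomorphism with probability at least $p=\rho^h/h^{f+2}$. Replace the vertices of $F^+$, one at a time, by $t$ independent copies. By Jensen's inequality, the resulting probability is at least $p^{t^{f+2}}\ge Q^{-\Delta}$. Thus $F$ and $X_0=\dots=X_{f+1}=Z$ form a $Q$-template, and Lemma~\ref{lem:template} applies.

Otherwise there is a set $S$ with $|S|\ge\rho|Z|\ge M$ which, in the given order or its reverse, has at most $x\binom{|S|}2$ backward edges, where $x=1/(32M^5)=\delta_0/(16M^2)$. Split $S$ into $M$ intervals of size at least $|S|/(2M)$. At most $|S|/(4M)$ vertices are incident with more than $\delta_0|S|/(4M)$ backward edges of $S$. Deleting them leaves a nearly transitive sequence of $M$ sets of size at least $|S|/(4M)\ge|Z|/Q$. Now Lemma~\ref{lem:transitive} applies.
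\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}, and of (A)$\Rightarrow$(B)$\Rightarrow$(C) in Theorem~\ref{thm:EH}]
Lemma~\ref{lem:transfer} and the first part of Theorem~\ref{thm:cited} give Theorem~\ref{thm:loglog}. Using the second part instead shows that (A) implies (B). Taking $w=|V(G)|$ shows that (B) implies (C).
\end{proof}

\section{Lower bounds}\label{sec:lower}
\subsection{Proof outline}
As in \cite{FHW}, our host tournaments are lexicographic powers. The power $R^m$ of a tournament $R$ has vertex set $V(R)^m$, and two words are joined according to the first coordinate in which they differ. If $G$ is embedded in $R^m$, then the first coordinate is a \emph{weak homomorphism} $\phi:G\to R$. This means that each edge $uv$ either satisfies $\phi(u)\to\phi(v)$, or is \emph{collapsed}, that is, $\phi(u)=\phi(v)$. We repeatedly use the following fact:
\begin{equation}\label{eq:sandwich}
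\text{if $u\to y\to v$ and $\phi(u)=\phi(v)$, then $\phi(y)=\phi(u)$.}
\end{equation}

We first construct a digraph in which every weak homomorphism to $R$ collapses a fixed proportion of the edges. Its size depends on $R$, but its maximum degree does not depend on $|V(R)|$. We then use \eqref{eq:sandwich} to spread the collapse, until a large part of $G$ is mapped to a single vertex of $R$. That part is embedded in $R^{m-1}$, and we iterate.

\subsection{Technical lemmas}
The first lemma gives a sparse system of increasing tuples in which every map to $[r]$ displays every order pattern. The multiscale distribution behind it is of the kind used by Guruswami, Manokaran and Raghavendra \cite{GMR} for the maximum acyclic subgraph problem.

\begin{lemma}\label{lem:tuples}
For every $k\ge2$ there is $d_k$ such that the following holds for every $r$. There are an integer $n$ and a nonempty multiset $\cH$ of tuples $v_1<\dots<v_k$ in $[n]$ such that
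\begin{enumerate}
\item each element of $[n]$ lies in at most $d_k$ tuples;
\item for every map $\psi:[n]\to[r]$ and every permutation $\sigma$ of $[k]$, at least $|\cH|/(2\cdot k!)$ tuples satisfy $\psi(v_{\sigma(1)})\le\dots\le\psi(v_{\sigma(k)})$.
\end{enumerate}
\end{lemma}

The second lemma is a standard statement about expansion.

\begin{lemma}\label{lem:expander}
Let $E$ be a nonempty finite set and $d\ge1$ an integer. There are nonempty sets $S(e)\subseteq E$ of size at most $16d$, for $e\in E$, with the following property. For every nonempty $B\subseteq E$ with $|B|\le(1-1/d)|E|$, fewer than $|B|/2$ elements $e$ have $S(e)\subseteq B$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}.

\subsection{From collapsed edges to a lower bound}
\begin{lemma}\label{lem:amplify}
Let $R$ be a tournament on $r\ge2$ vertices whose largest transitive subtournament has $\alpha$ vertices. Let $J$ be an acyclic digraph with a nonempty multiset $E$ of edges and with maximum degree at most $d$, counted with multiplicity. Suppose that every weak homomorphism $J\to R$ collapses at least $|E|/d$ edges. Then there is a constant $C_J=C(J,d)$ such that, for every $m\ge1$, some acyclic digraph $G_m$ with maximum degree at most $36d$ and at most $C_J\alpha^{2m}$ vertices is not contained in $R^m$.
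\end{lemma}

\begin{proof}
Put $c=2|E|+2$ and $b=2c\alpha^m+1$. The digraph $G_m$ consists of $b$ \emph{blocks}. Block $i$ contains a copy $J_i$ of $J$ and, for each edge $e=uv$ of $J_i$, a \emph{spindle} $Y_{i,e}$ of new vertices $y_1,z_1,\dots,y_L,z_L$. Writing $y_0=u$ and $z_0=v$, we add the paths
\[
y_{j-1}\to y_j\to z_{j-1}\qquad\text{and}\qquad y_{j-1}\to z_j\to z_{j-1}\qquad\text{for }j\in[L].
\]
We call $y_1$ and $z_1$ the \emph{roots} of the spindle. The block is acyclic, since in a forward ordering of $J_i$ we can insert $y_1,\dots,y_L,z_L,\dots,z_1$ directly after $u$. By \eqref{eq:sandwich}, a weak homomorphism is constant on $Y_{i,e}$ if it collapses $e$, and also if it agrees on the two roots.

Take the sets $S(e)$ from Lemma~\ref{lem:expander} and fix $e_0\in E$. Add the following edges between blocks, whenever the blocks in question exist:
\begin{enumerate}
\item[(i)] for all $i<i'$ and $e,e'\in E$, an edge from $Y_{i,e}$ to $Y_{i',e'}$;
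\item[(ii)] for each root $y$ of $Y_{i,e}$ and each $e'\in S(e)$, an edge from $Y_{i-1,e'}$ to $y$ and an edge from $y$ to $Y_{i+1,e'}$;
\item[(iii)] for each vertex $y$ of $J_i$, an edge from $Y_{i-1,e_0}$ to $y$ and an edge from $y$ to $Y_{i+1,e_0}$.
\end{enumerate}
Whenever an endpoint is specified only by its spindle, we use a new non-root vertex of that spindle. This is possible with $L=O_{J,d}(b)$. Finally, we merge parallel edges. The resulting digraph is acyclic and has $O_{J,d}(b^2)$ vertices. Its maximum degree is at most $\max\{3d+2,\,32d+4\}\le36d$.

\emph{Claim.} Every weak homomorphism $\phi$ to $R$ from the subdigraph induced by $b'\ge1$ consecutive blocks is constant on some $b'/\alpha-c$ or more consecutive blocks.

In each block choose a collapsed edge of $J_i$, and let $x_i$ be the value of $\phi$ on its spindle. By (i), for $i<i'$ we have $x_i=x_{i'}$ or $x_i\to x_{i'}$. Hence equal values occur consecutively, and the distinct values form a transitive subtournament. So there is an interval $I$ of at least $b'/\alpha$ indices on which $x_i$ equals a fixed vertex $x$. The \emph{depth} of $i\in I$ is its distance from the nearer end of $I$.

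Let $B_i$ be the set of $e\in E$ for which $\phi$ is not identically $x$ on $Y_{i,e}$. Suppose that $i$ has depth at least $1$ and that $e$ is collapsed in $J_i$. By (i), the constant value $x'$ of $\phi$ on $Y_{i,e}$ satisfies either $x'=x$, or both $x\to x'$ and $x'\to x$. The latter is impossible, so $|B_i|\le(1-1/d)|E|$.

Now let $i$ have depth at least $2$. If $S(e)$ is contained in neither $B_{i-1}$ nor $B_{i+1}$, then by (ii) and \eqref{eq:sandwich} both roots of $Y_{i,e}$ have value $x$. In that case $e\notin B_i$. By the choice of the sets $S(e)$, it follows that
\[
B_i=\emptyset\qquad\text{or}\qquad|B_i|<\max\{|B_{i-1}|,|B_{i+1}|\}.
\]
By induction, $|B_i|\le\max\{0,|E|-j\}$ whenever $i$ has depth at least $j\ge1$. In particular, $B_i$ is empty at depth at least $|E|$. By (iii) and \eqref{eq:sandwich}, every block of depth at least $|E|+1$ is mapped entirely to $x$. This proves the claim.

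Let $b_j$ be the largest number of consecutive blocks that can be embedded in $R^j$. As $R^0$ is a single vertex, $b_0=0$. The claim, applied to the first coordinate, gives $b_j\le\alpha(b_{j-1}+c)$. Since $\alpha\ge2$, we obtain $b_m\le2c\alpha^m<b$.
\end{proof}

For a graph $\Gamma$ on $[r]$, let $R(\Gamma)$ be the tournament on $[r]$ whose backward graph is $\Gamma$. Let $\hom(\Gamma)$ be the size of the largest clique or independent set in $\Gamma$. If a transitive subtournament of $R(\Gamma)$ is listed in its transitive order, then increasing subsequences are independent sets and decreasing subsequences are cliques. The Erd\H{o}s--Szekeres theorem therefore gives
\begin{equation}\label{eq:ES}
\alpha\le\hom(\Gamma)^2\qquad\text{for }R=R(\Gamma).
\end{equation}

\subsection{Proof of Theorem \ref{thm:lower}}
Let $C_1=\max\{256,2d_2\}$ and $k=\lfloor(\Delta-2)/(36C_1)\rfloor$. Let $r$ be large in terms of $k$, and consider the random graph on $[r]$ with edge probability $p=r^{-40/k}$. The expected number of $2k$-sets spanning at least $k^2/16$ edges is at most $r^{2k}2^{2k^2}p^{k^2/16}=o(1)$. With high probability, the independence number is at most $3p^{-1}\ln r$. So there is a graph $\Gamma$ on $[r]$ in which every $2k$ vertices span fewer than $k^2/16$ edges, and $\hom(\Gamma)\le r^{41/k}$. By \eqref{eq:ES}, the tournament $R=R(\Gamma)$ has $\alpha\le r^{82/k}$.

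Take a multiset $\cH$ of pairs from Lemma~\ref{lem:tuples}, and replace each element of its ground set by $k$ ordered copies. For each pair $u<v$ in $\cH$, add a transitive tournament on the $2k$ copies of $u$ and $v$, respecting their orders and with the copies of $u$ first. This gives an acyclic digraph $J$ with maximum degree at most $2kd_2$ and with $|E|\le2k^2|\cH|$ edges.

Let $\phi:J\to R$ be a weak homomorphism. Call an edge from a copy $u'$ of $u$ to a copy $v'$ of $v\ne u$ a \emph{descent} if $\phi(v')\le\phi(u')$. Choose one copy of each element at random and apply Lemma~\ref{lem:tuples}. This shows that the average pair in $\cH$ has at least $k^2/4$ descents. Hence at least $|\cH|/8$ pairs have at least $k^2/8$ descents.

Consider such a pair, and suppose that $\phi$ takes $2k-z$ distinct values on its $2k$ copies. Then at least $z$ of its edges are collapsed. Keeping one copy for each value destroys at most $zk$ descents, and the remaining descents map to distinct edges of $\Gamma$. So $k^2/8-zk<k^2/16$, that is, $z>k/16$. In total, $\phi$ collapses at least $k|\cH|/128\ge|E|/(256k)$ edges.

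Lemma~\ref{lem:amplify} now applies with $d=C_1k$. It gives digraphs $G_m\not\subseteq R^m$ with maximum degree at most $\Delta-2$ and at most $C_Jr^{164m/k}$ vertices. Given $w$, take the largest $m$ with $C_Jr^{164m/k}\le w$. If $w$ is large in terms of $\Delta$, then $r^m\ge w^{k/200}$.

Let $G$ consist of the directed path $1\to2\to\dots\to n$, together with a copy of $G_m$, with all edges pointing forward, inside each interval $\{(j-1)w+1,\dots,jw\}\subseteq[n]$. Then $G$ has maximum degree at most $\Delta$. Taking single vertices as layers shows that it has graded bandwidth at most $w$.

Let $T$ consist of $q=\max\{1,\lfloor n/(2w)\rfloor\}$ copies of $R^m$, with all edges between copies directed from the earlier copy to the later one. Suppose that $G$ is embedded in $T$. The path passes through the copies in order, so one copy contains either all of $G$ or $2w$ consecutive vertices of $G$. In both cases it contains $G_m$, a contradiction. Therefore
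\[
\vv r(G)>qr^m\ge\frac n{4w}\,w^{k/200}\ge w^{c\Delta}n
\]
for an absolute constant $c>0$, provided that $\Delta$ is large enough.\qed

\subsection{Completing the proof of Theorem \ref{thm:EH}}
It remains to show that (C) implies (D). Let $H$ be the permutation graph of a permutation $\sigma$ of $[k]$, where $k\ge2$. Let $\Gamma$ be a graph on $[r]$, where $r\ge2$, with no induced copy of $H$, and put $R=R(\Gamma)$. Take $\cH$ from Lemma~\ref{lem:tuples}, and form $J$ by placing a transitive tournament $v_1\to\dots\to v_k$ on each tuple.

Let $\phi:J\to R$ be a weak homomorphism, and suppose that some tuple satisfies $\phi(v_{\sigma(1)})<\dots<\phi(v_{\sigma(k)})$. For $i<j$ we have $\phi(v_i)\to\phi(v_j)$, and this edge is backward exactly when $j$ precedes $i$ in $\sigma$. So the tuple gives an induced copy of $H$ in $\Gamma$, which is impossible. Consequently, each of the at least $|\cH|/(2\cdot k!)$ tuples provided by Lemma~\ref{lem:tuples} contains a collapsed edge.

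Lemma~\ref{lem:amplify} thus applies with $d=\max\{kd_k,\,k^2k!\}$, which depends only on $k$. Let $C$ be the constant in (C) for maximum degree $36d$. Then for every $m$,
\[
r^m<\vv r(G_m)\le(C_J\alpha^{2m})^C.
\]
Letting $m\to\infty$ and using \eqref{eq:ES}, we obtain $r\le\alpha^{2C}\le\hom(\Gamma)^{4C}$. Since $C$ depends only on $H$, this proves (D).\qed

\section{Concluding remarks}\label{sec:remarks}
We have not optimized the constant in Theorem~\ref{thm:main}. For small $w$, and in particular for $w=1$, the explicit bounds of \cite{BMSW} are numerically better.

Theorems~\ref{thm:main} and~\ref{thm:lower} leave a factor of $\log w$ in the exponent. We expect the lower bound to be the truth.

\begin{conjecture}
There is an absolute constant $C$ such that $\vv r(G)\le(2w)^{C\Delta}|V(G)|$ for every digraph $G$ with maximum degree at most $\Delta$ and graded bandwidth at most $w$.
\end{conjecture}

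By Theorem~\ref{thm:EH}, a proof would establish the Erd\H{o}s--Hajnal property for all permutation graphs. On the other hand, a superpolynomial lower bound for any fixed $\Delta$ would disprove the Erd\H{o}s--Hajnal conjecture. It would be interesting to know whether any of the three implications in Theorem~\ref{thm:EH} can be reversed.

\appendix
\section{Proofs of the technical lemmas}\label{app}
We use the Vapnik--Chervonenkis inequality in the following form \cite[Theorem 12.5]{DGL}. Suppose that a family of events cuts out at most $\Pi$ different subsets of any $m$ points. Take $m$ independent samples. Then, with probability at least $1-8\Pi e^{-m\eps^2/32}$, the frequency of every event in the family is within $\eps$ of its probability.

\begin{proof}[Proof of Lemma~\ref{lem:tuples}]
Let $\eps=1/(8\cdot k!)$, let $L\ge k^2r/\eps^2$ be an integer, and let $n=k^L$. Identify $[n]$ with the set of words $[k]^L$, in lexicographic order. Define a random increasing tuple as follows. Choose $\ell\in\{0,\dots,L-1\}$ uniformly, and then $p\in[k]^\ell$ uniformly. For each $j\in[k]$ independently, let $v_j$ be a uniformly random word beginning with $pj$.

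Fix $\psi:[n]\to[r]$, and let $\nu_p\in\mathbb R^r$ be the distribution of $\psi$ on the words beginning with $p$. Along the prefixes of a uniformly random word, these vectors form a martingale of Euclidean norm at most $1$. Its increments are orthogonal, so $\EE\|\nu_{pj}-\nu_p\|_2^2\le1/L$ when $\ell$ and $p$ are chosen as above and $j$ is uniform. By the Cauchy--Schwarz inequality,
\[
\EE\sum_{j=1}^k\|\nu_{pj}-\nu_p\|_1\le k\sqrt{r/L}\le\eps.
\]
Thus the law of $(\psi(v_1),\dots,\psi(v_k))$ is within total variation distance $\eps$ of a mixture of the laws $\nu_p^{\otimes k}$. By symmetry, for every $\sigma$ the event $\psi(v_{\sigma(1)})\le\dots\le\psi(v_{\sigma(k)})$ has probability at least $1/k!-\eps$.

Now take $m=Dn$ independent tuples, where $D$ is a large integer depending only on $k$. On any $m$ tuples, the subset cut out by one of our events is determined by $\sigma$ and by the signs of $m'=\binom k2m$ linear forms $\psi(u)-\psi(v)$ in $\psi\in\mathbb R^n$. An arrangement of $m'\ge n$ hyperplanes in $\mathbb R^n$ has at most $\sum_{i\le n}2^i\binom{m'}i\le(2em'/n)^n$ faces. So we may take $\Pi=k!\,(ek^2D)^n$, which does not depend on $r$ except through $n$. For large $D$ we have $8\Pi e^{-Dn\eps^2/32}<1/2$. Hence, with probability greater than $1/2$, each of our events holds for at least $(1/k!-2\eps)m$ tuples.

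Each element of $[n]$ lies in a random tuple with probability $k/n$. So a given tuple meets at most $k^2D$ other tuples in expectation. Put $d_k=\lceil2k^2D/\eps\rceil$, and delete every tuple that meets at least $d_k$ others. By two applications of Markov's inequality, at most $\eps m$ tuples are deleted with probability at least $1/2$. Fix an outcome with both properties. Then each element lies in at most $d_k$ remaining tuples, and each event holds for at least $(1/k!-3\eps)m\ge m/(2\cdot k!)$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Let $N=|E|$, and let each set $S(e)$ consist of $16d$ independent uniform elements of $E$. For $1\le b\le(1-1/d)N$, the probability that some set $B$ of size $b$ violates the conclusion is at most
\[
\binom Nb\binom N{\lceil b/2\rceil}\Big(\frac bN\Big)^{8db}\le\Big(15\Big(\frac bN\Big)^{8d-2}\Big)^b\le\big(15\exp(-6)\big)^b<3^{-b}.
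\]
These probabilities sum to less than $1$.
\end{proof}

\end{document}
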